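\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand \del \partial
\newcommand \eps \epsilon
\newcommand \RR {\mathbb R}
\newcommand \EE {\mathbb E}
\newcommand \ut {\widetilde u}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{\bf \Large A short existence proof for fluid flows with bounded variation
\\ outside a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of LeFloch and Xiang on the global existence of isothermal fluid flows outside a Schwarzschild black hole. The data may have arbitrarily large variation and may be unbounded at the horizon. The solution is obtained from the Lax--Friedrichs scheme by replacing each new value with one of three explicit states, drawn at random. The proof uses no rarefaction waves, shock inequalities, steady states, or classification of wave interactions, and the horizon needs no separate treatment. We also show that a small change in the scheme produces a solution satisfying the entropy inequality.
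\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a perfect fluid which moves radially in the exterior of a Schwarzschild black hole and may contain shock waves. The main result of LeFloch and Xiang \cite[Theorem~8.1]{LX} states that, for an isothermal fluid, all initial data with bounded variation away from the horizon generate a global weak solution of the same regularity. Our purpose is to prove this result, stated as Theorem~\ref{theo:main} below, by an elementary argument. The only compactness tool is Helly's theorem, and no result on hyperbolic systems is assumed.

With $M>0$ the mass of the black hole and $c=1/\eps$ the speed of light, the metric is
$$
g=-\Big(1-\frac{2M}{r}\Big)c^2\,dt^2+\Big(1-\frac{2M}{r}\Big)^{-1}dr^2+r^2 g_{S^2},\qquad r>2M .
$$
A fluid with mass-energy density $\rho>0$ and unit velocity $\mathsf u$ obeys the Euler equations
$$
\nabla_\mu\big((\rho c^2+p)\,\mathsf u^\mu\mathsf u^\nu+p\,g^{\mu\nu}\big)=0,\qquad p=k^2\rho,
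$$
where the sound speed $k\in(0,c)$ is constant.

Large-data results for such equations go back to Nishida \cite{Nishida}, who found that the variation of $\ln\rho$ does not increase in Glimm's scheme \cite{Glimm} for an isothermal gas. Smoller and Temple \cite{ST} extended this property to special relativity. Poupaud, Rascle, and Vila \cite{PRV} expressed it as a triangle inequality and combined it with a source term; for the treatment of sources by fractional steps, see also Dafermos and Hsiao \cite{DH}. Curved spacetimes were considered in \cite{BLSS,GT,GL}. LeFloch and Xiang refer their theorem to the method of Grubic and LeFloch \cite{GL}, which alternates the exact Riemann solver with an ODE solver, and they omit the details. They also develop a second construction, from steady states and generalized Riemann problems, under the assumption that only continuous steady states occur. The well-balanced properties of that particular scheme are not our subject here.

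We keep Glimm's random sampling with its orthogonality argument, and we use the triangle inequality as in \cite{PRV}. The simplification comes from three observations.

\begin{itemize}
\item In the tortoise coordinate, the flux does not depend on $r$. In logarithmic unknowns, the source is an explicit function which is {\sl bounded and globally Lipschitz continuous,} up to the horizon. One explicit Euler step accounts for the whole geometry.

\item The Riemann problem can be solved with {\sl two jumps,} whatever the data, by using both halves of the Hugoniot curves. This is a purely algebraic computation.

\item The wave strength of this two-jump solution satisfies the triangle inequality {\sl exactly.} The proof compares three values of one monotone function and involves no cases.
\end{itemize}

\noindent The idea that one may sample any Riemann solver with the correct mean value is due to Harten and Lax \cite{HL}. Replacing rarefactions by jumps is a familiar numerical approximation; see Colella \cite{Colella}.

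The paper is arranged as follows. Section~\ref{sec:2} puts the equations in a convenient form, Section~\ref{sec:3} treats the Riemann problem, and Section~\ref{sec:4} states and proves the existence theorem. That theorem, as in \cite{LX}, asserts the existence of a weak solution, and the two-jump solver does not enforce an entropy condition. Section~\ref{sec:5}, which is not needed for the theorem, shows how the same proof also yields an entropy solution.

\section{The Euler equations in null form}
\label{sec:2}

\subsection*{Weak solutions}

Let $v\in(-1/\eps,1/\eps)$ be the radial velocity measured by a static observer, and set
$$
E:=\frac{1+\eps^4k^2v^2}{1-\eps^2v^2}\,\rho,\qquad
J:=\frac{1+\eps^2k^2}{1-\eps^2v^2}\,\rho v,\qquad
P:=\frac{v^2+k^2}{1-\eps^2v^2}\,\rho .
$$
The system studied in \cite{LX} is
\begin{equation}\label{Euler}
\begin{aligned}
\del_t(r^2E)+\del_r\big(r(r-2M)J\big)&=0,\\
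\del_t\big(r(r-2M)J\big)+\del_r\big((r-2M)^2P\big)&=\frac{r-2M}{r}\Big(3MP-\frac{M}{\eps^{2}}E+2(r-2M)k^2\rho\Big).
\end{aligned}
\end{equation}
We work with the unknown
$$
u=(s,y):=\Big(\ln\rho,\ \ln\frac{1+\eps v}{1-\eps v}\Big)\in\RR^2,
$$
and $|\cdot|$ denotes the maximum norm. A {\bf weak solution} with data prescribed at $t=t_0$ is a locally bounded function $u$ on $[t_0,+\infty)\times(2M,+\infty)$ which satisfies \eqref{Euler} against all smooth test functions with compact support in this set, the initial term being included.

Replacing $(t,v,k)$ by $((t-t_0)/\eps,\,\eps v,\,\eps k)$, we may and do assume that $\eps=1$, $t_0=0$, and $0<k<1$. We then put
$$
\kappa:=\frac{1-k^2}{1+k^2}\in(0,1),\qquad \chi:=\sqrt{1-\kappa^2}\in(0,1).
$$

\subsection*{Reduction to a flux independent of the radius}

The {\bf tortoise coordinate} $x:=r+2M\ln(r/2M-1)$ ranges over $\RR$ and satisfies $\del_x=(1-2M/r)\,\del_r$. The function $z(x):=2M/r$ decreases from $1$ to $0$. We introduce the {\bf null components} $U=(U_+,U_-)$ and $F=(F_+,F_-)$ by
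\begin{equation}\label{UF}
U_\pm(u):=\frac{2(E\pm J)}{1+k^2}=e^{s\pm y}+\kappa e^s,\qquad
F_\pm(u):=\frac{2(J\pm P)}{1+k^2}=\pm\big(e^{s\pm y}-\kappa e^s\big).
\end{equation}

\begin{lemma}[Reduced form of the equations]\label{lem:red}
The system \eqref{Euler} has the same weak solutions as
\begin{equation}\label{red}
\del_tU(u)+\del_xF(u)=S(x,u),\qquad S(x,u):=DU(u)\,G(x,u),\qquad x\in\RR,
\end{equation}
where, with $b:=2(r-M)/r^2$ and $\gamma:=2(r-2M)/r^2$,
$$
G(x,u):=\Big(-\gamma\,\frac{\sinh y}{1+\kappa\cosh y},\ \ \gamma\,\frac{\kappa+\cosh y}{1+\kappa\cosh y}-b\Big).
$$
There is a constant $L=L(k,M)$ such that, for all $x,x'\in\RR$ and $u,u'\in\RR^2$,
\begin{equation}\label{Lip}
|G(x,u)|\le L,\qquad |G(x,u)-G(x',u')|\le L\big(|u-u'|+|z(x)-z(x')|\big).
\end{equation}
\end{lemma}

\begin{proof}
Divide the two equations \eqref{Euler} by $r^2$ and $r(r-2M)$, respectively. Since $E-P=(1-k^2)\rho$, they become
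$$
\del_tE+\del_xJ=-bJ,\qquad \del_tJ+\del_xP=-bP+\frac{1+k^2}{2}(\gamma-\kappa b)\rho .
$$
Multiplication by smooth positive functions and a smooth change of variable preserve weak solutions. The sum and the difference of these equations give
$$
\del_tU_\pm+\del_xF_\pm=\pm e^s(\gamma-be^{\pm y}).
$$
The right-hand side equals $DU_\pm\cdot G$, because $DU_\pm=e^s(e^{\pm y}+\kappa,\ \pm e^{\pm y})$ and
$$
-(e^{\pm y}+\kappa)\sinh y\pm e^{\pm y}(\kappa+\cosh y)=\pm(1+\kappa\cosh y).
$$
Finally, $b$ and $\gamma$ are polynomials in $z\in(0,1)$. As $\kappa>0$, the two quotients in $G$ and their derivatives are bounded on $\RR$. This proves \eqref{Lip}.
\end{proof}

\section{The Riemann problem without rarefaction waves}
\label{sec:3}

\subsection*{Jump relations}

We write $[\,\cdot\,]$ for a right-hand value minus a left-hand value. A speed $\sigma\in(-1,1)$ is conveniently described by $\omega:=(1+\sigma)/(1-\sigma)\in(0,+\infty)$, which increases with $\sigma$. By \eqref{UF}, the {\bf Rankine--Hugoniot relation} $[F]=\sigma[U]$ is equivalent to
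\begin{equation}\label{RH}
[e^{s+y}]=\kappa\,\omega\,[e^s],\qquad [e^{s-y}]=\kappa\,\omega^{-1}[e^s].
\end{equation}
Its solutions are described by the function
$$
\phi(a):=2\arsinh\big(\chi\sinh(a/2)\big),\qquad a\in\RR .
$$
Since $\phi'>0$ and $\phi'(a)^2=1-\kappa^2/(1+\chi^2\sinh^2(a/2))$, we have
\begin{equation}\label{phi}
\phi(0)=0,\qquad \chi\le\phi'<1,\qquad \phi\ \text{ is convex on }[0,+\infty)\text{ and concave on }(-\infty,0].
\end{equation}

\begin{lemma}[Two ordered jumps]\label{lem:jump}
Given $u_M=(s_M,y_M)$ and $\alpha,\beta\in\RR$, let
\begin{equation}\label{LMR}
u_L=u_M+(-\alpha,\phi(\alpha)),\qquad u_R=u_M+(-\beta,-\phi(\beta)).
\end{equation}
Then the pairs $(u_L,u_M)$ and $(u_M,u_R)$ satisfy \eqref{RH} with factors $0<\omega_1\le e^{y_M}\le\omega_2$, respectively. In particular, their speeds satisfy $-1<\sigma_1\le\sigma_2<1$.
\end{lemma}

\begin{proof}
Put $d_\pm(0):=1$ and, for $a\ne0$,
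$$
d_\pm(a):=\frac{1-e^{-a\pm\phi(a)}}{\kappa(1-e^{-a})}.
$$
As $\phi(a)$ lies strictly between $0$ and $a$, we have $0<d_+(a)<d_-(a)$. The product of the two numerators is
$$
2e^{-a}\big(\cosh a-\cosh\phi(a)\big)=4e^{-a}(1-\chi^2)\sinh^2(a/2)=\kappa^2(1-e^{-a})^2 .
$$
Thus $d_+d_-=1$ and $d_+\le1\le d_-$. For the first pair, $[e^{s\pm y}]=\kappa e^{\pm y_M}d_\pm(\alpha)[e^s]$, and for the second, $[e^{s\pm y}]=\kappa e^{\pm y_M}d_\mp(\beta)[e^s]$. We may therefore take $\omega_1=e^{y_M}d_+(\alpha)$ and $\omega_2=e^{y_M}d_-(\beta)$.
\end{proof}

\subsection*{Wave strengths and the triangle inequality}

Every $w\in\RR^2$ can be written as
\begin{equation}\label{strength}
w=\big(\alpha-\beta,\ -\phi(\alpha)-\phi(\beta)\big)
\end{equation}
for a unique pair $(\alpha,\beta)$, which depends continuously on $w$. Indeed, when $\alpha-\beta$ is fixed, $\phi(\alpha)+\phi(\beta)$ is a function of $\beta$ with slope at least $2\chi$. We call $(\alpha,\beta)$ the {\bf strengths} of $w$ and define its {\bf total strength} by
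$$
N(w):=|\alpha|+|\beta|=\max\big(|\alpha-\beta|,|\alpha+\beta|\big).
$$
The next statement uses no property of $\phi$ other than \eqref{phi}.

\begin{proposition}[Triangle inequality]\label{prop:tri}
For all $w,w_1,w_2\in\RR^2$, one has
$$
|w|\le N(w)\le\chi^{-1}|w|,\qquad N(w_1+w_2)\le N(w_1)+N(w_2).
$$
\end{proposition}

\begin{proof}
The bound $|w|\le N(w)$ follows from $|\phi(a)|\le|a|$. Moreover, $N(w)=|\alpha-\beta|$ if $\alpha\beta\le0$, while $\chi N(w)\le|\phi(\alpha)+\phi(\beta)|$ if $\alpha\beta\ge0$. Hence $\chi N(w)\le|w|$.

Let $(\alpha_i,\beta_i)$ be the strengths of $w_i$, and $(\alpha,\beta)$ those of $w_1+w_2$. Among the four numbers $\alpha_1,\alpha_2,-\beta_1,-\beta_2$, let $A$ be the sum of the positive ones and $-B$ the sum of the negative ones. Then
$$
A+B=N(w_1)+N(w_2),\qquad A-B=\alpha-\beta,
$$
so that $(\alpha,\beta)=(A-m,B-m)$ for some $m\in\RR$. The second component of \eqref{strength} gives
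$$
f(m):=\phi(A-m)+\phi(B-m)=\phi(\alpha_1)+\phi(\alpha_2)+\phi(\beta_1)+\phi(\beta_2).
$$
By \eqref{phi}, $\phi$ is increasing, superadditive on $[0,+\infty)$, and subadditive on $(-\infty,0]$. Replace the four arguments on the right by their absolute values, or by the negatives of these, and group them as in $A$ and $B$. This yields
$$
f(A+B)=\phi(-B)+\phi(-A)\ \le\ f(m)\ \le\ \phi(A)+\phi(B)=f(0).
$$
Since $f$ is strictly decreasing, $0\le m\le A+B$. Therefore
\[
N(w_1+w_2)=\max\big(|A-B|,\,|A+B-2m|\big)\le A+B. \qedhere
\]
\end{proof}

\subsection*{A three-state solver}

Given any states $u_L,u_R$, let $(\alpha,\beta)$ be the strengths of $u_R-u_L$. Then \eqref{LMR} holds with $u_M:=u_L+(\alpha,-\phi(\alpha))$. With the speeds of Lemma~\ref{lem:jump}, we define the Borel function
$$
R(u_L,u_R;\xi):=
\begin{cases}
u_L,& -1<\xi<\sigma_1,\\
u_M,& \sigma_1\le\xi<\sigma_2,\\
u_R,& \sigma_2\le\xi<1 .
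\end{cases}
$$

\begin{proposition}[Properties of the solver]\label{prop:R}
The function $R(\xi)=R(u_L,u_R;\xi)$ satisfies
\begin{gather}
N\big(R(\xi)-u_L\big)+N\big(u_R-R(\xi)\big)=N(u_R-u_L),\qquad -1<\xi<1, \label{R1}\\
\frac12\int_{-1}^1U(R(\xi))\,d\xi=\frac12(U+F)(u_L)+\frac12(U-F)(u_R). \label{R2}
\end{gather}
\end{proposition}

\begin{proof}
The strengths of $u_M-u_L$ and $u_R-u_M$ are $(\alpha,0)$ and $(0,\beta)$, whence \eqref{R1}. With obvious notation, the integral in \eqref{R2} equals
$$
U_L+U_R-\sigma_1(U_M-U_L)-\sigma_2(U_R-U_M),
$$
and this is $U_L+U_R-(F_R-F_L)$ by Lemma~\ref{lem:jump}.
\end{proof}

\section{The initial value problem}
\label{sec:4}

\subsection*{The existence theorem}

We state the result in the original units.

\begin{theorem}[Global flows with bounded variation]\label{theo:main}
Let $M>0$, $0<k<1/\eps$, and $t_0\geq 0$. Suppose that $\rho_0>0$ and $v_0\in(-1/\eps,1/\eps)$ are defined for $r>2M$ and that, for every $\delta>0$,
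$$
TV_{[2M+\delta,+\infty)}(\ln\rho_0)+TV_{[2M+\delta,+\infty)}\Big(\ln\frac{1-\eps v_0}{1+\eps v_0}\Big)<+\infty .
$$
Then \eqref{Euler} has a weak solution $(\rho,v)$, defined for all $t\ge t_0$ and $r>2M$ and equal to $(\rho_0,v_0)$ at $t=t_0$, such that for every $T\ge t_0$ and $\delta>0$
$$
\sup_{t\in[t_0,T]}\bigg(TV_{[2M+\delta,+\infty)}\big(\ln\rho(t,\cdot)\big)+TV_{[2M+\delta,+\infty)}\Big(\ln\frac{1-\eps v(t,\cdot)}{1+\eps v(t,\cdot)}\Big)\bigg)<+\infty .
$$
\end{theorem}

In the variables of Section~\ref{sec:2}, the assumption says that $u_0$ has bounded variation on every half-line $[X,+\infty)$. We will construct a weak solution $u\in C([0,+\infty);L^1_{\rm loc}(\RR))$ of \eqref{red} with $u(0,\cdot)=u_0$ and, for $C_0:=L/\chi$,
\begin{equation}\label{cone}
TV_{(X+t,+\infty)}\big(u(t,\cdot)\big)\le\chi^{-1}e^{C_0t}\big(1+TV_{[X,+\infty)}(u_0)\big),\qquad X\in\RR,\ t\ge0 .
\end{equation}
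The theorem follows by choosing $X$ so that $X+T$ lies below the tortoise coordinate of $2M+\delta$. Letting $X\to-\infty$ in \eqref{cone} shows in addition that bounded variation up to the horizon is propagated whenever it holds initially.

\subsection*{A randomized Lax--Friedrichs scheme}

Fix $h\in(0,1]$, and let $\xi_0,\xi_1,\dots$ be independent random variables, uniformly distributed in $(-1,1)$. We define values $u^n_j$ at the nodes $(nh,jh)$ with $n\geq 0$ and $n+j$ even. Put $u^0_j:=u_0(jh)$ and, when $n+j$ is odd,
\begin{equation}\label{scheme}
\ut^n_j:=R(u^n_{j-1},u^n_{j+1};\xi_n),\qquad u^{n+1}_j:=\ut^n_j+h\,G(jh,\ut^n_j).
\end{equation}
Every $u\in\RR^2$ is a physical state, so the scheme is defined on the whole lattice. By \eqref{R2}, the mean of $U(\ut^n_j)$ with respect to $\xi_n$ is the value given by the Lax--Friedrichs scheme. Let $u^h$ be equal to $u^n_j$ on the cell $[nh,(n+1)h)\times[(j-1)h,(j+1)h)$.

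\begin{proof}[Proof of Theorem~\ref{theo:main}]
{\bf Step 1. Total variation.} For $n+j$ even, set
$$
V^n_j:=\sum_{i=j,j+2,\dots}N(u^n_{i+2}-u^n_i).
$$
For $i=j+1,j+3,\dots$, Proposition~\ref{prop:tri} gives
$$
N(\ut^n_{i+2}-\ut^n_i)\le N(u^n_{i+1}-\ut^n_i)+N(\ut^n_{i+2}-u^n_{i+1}).
$$
By \eqref{R1}, the sum of the right-hand sides is at most $V^n_j$. Proposition~\ref{prop:tri} and \eqref{Lip} also give
$$
N(u^{n+1}_{i+2}-u^{n+1}_i)\le(1+C_0h)\,N(\ut^n_{i+2}-\ut^n_i)+C_0h\,\big(z(ih)-z((i+2)h)\big).
$$
Summing over $i$ and using $0<z<1$, we find $1+V^{n+1}_{j+1}\le(1+C_0h)(1+V^n_j)$. Consequently, for $j$ even,
\begin{equation}\label{BV}
V^n_{j+n}\le\chi^{-1}e^{C_0nh}\big(1+TV_{[jh,+\infty)}(u_0)\big).
\end{equation}

\medskip\noindent{\bf Step 2. Compactness.} From \eqref{R1} and \eqref{Lip} we obtain
\begin{equation}\label{time}
|u^{n+1}_j-u^n_{j\pm1}|\le N(u^n_{j+1}-u^n_{j-1})+Lh .
\end{equation}
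By \eqref{BV}, the limit $u^n_\infty:=\lim_{j\to+\infty}u^n_j$ exists, and \eqref{time} shows that $|u^{n+1}_\infty-u^n_\infty|\le Lh$. Hence
$$
|u^n_j|\le|u_0(+\infty)|+Lnh+V^n_j .
$$
On each set $[0,T]\times[X,+\infty)$, the function $u^h$ and its variation in $x$ are therefore bounded independently of $h$ and $(\xi_n)$. Summing \eqref{time} over the cells, we also get
$$
\int_X^{X'}|u^h(t,x)-u^h(t',x)|\,dx\le C\big(|t-t'|+h\big),\qquad t,t'\in[0,T],
$$
with $C$ independent of $h$ and $(\xi_n)$.

Fix any outcome $(\xi_n)$ and any sequence $h\to0$. Helly's theorem and a diagonal argument provide a subsequence along which $u^h(t,\cdot)$ converges in $L^1_{\rm loc}(\RR)$ for rational $t$ and then, by the last inequality, for every $t\geq0$. The limit $u$ is locally bounded and belongs to $C([0,+\infty);L^1_{\rm loc}(\RR))$. We have $u(0,\cdot)=u_0$, since $u^h(0,\cdot)\to u_0$ at every continuity point of $u_0$. For $t>0$ we take the right-continuous representative of $u(t,\cdot)$. Then \eqref{cone} follows from \eqref{BV}, applied with $X\le jh<X+2h$, and the lower semicontinuity of the variation.

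\medskip\noindent{\bf Step 3. Consistency.} Let $\psi$ be smooth and compactly supported in $[0,+\infty)\times\RR$, and set
$$
\Delta^h(\psi):=\int_0^{+\infty}\!\!\int_\RR\big(U(u^h)\,\del_t\psi+F(u^h)\,\del_x\psi+S(x,u^h)\,\psi\big)\,dx\,dt+\int_\RR U(u^h(0,x))\,\psi(0,x)\,dx .
$$
We consider only nodes near the support of $\psi$. By Step~2, the constants below are then independent of $h$ and $(\xi_n)$. Denote the nodal values by $U^n_j,F^n_j,S^n_j,\psi^n_j$, and let $e^n_j$ be the difference between $U(\ut^n_j)$ and its mean with respect to $\xi_n$. Since $S=DU\,G$, Taylor's formula in \eqref{scheme} and the identity \eqref{R2} give
\begin{equation}\label{LF}
U^{n+1}_j=\tfrac12(U+F)^n_{j-1}+\tfrac12(U-F)^n_{j+1}+hS^{n+1}_j+e^n_j+O(h^2).
\end{equation}
Multiply by $2h\psi^{n+1}_j$ and sum over the $O(h^{-2})$ nodes concerned. With $Z_n:=2h\sum_je^n_j\psi^{n+1}_j$, a shift of indices yields
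\begin{multline*}
2h\sum_{n,j}\bigg(U^n_j\Big(\frac{\psi^{n+1}_{j+1}+\psi^{n+1}_{j-1}}2-\psi^n_j\Big)+F^n_j\,\frac{\psi^{n+1}_{j+1}-\psi^{n+1}_{j-1}}2+hS^n_j\psi^n_j\bigg)\\
+2h\sum_jU^0_j\psi^0_j=-\sum_nZ_n+O(h).
\end{multline*}
The cells have area $2h^2$, so the left-hand side equals $\Delta^h(\psi)+O(h)$.

By \eqref{R1}, we have $|e^n_j|\le C\,N(u^n_{j+1}-u^n_{j-1})$, and so $|Z_n|\le Ch$ by \eqref{BV}. The variable $Z_n$ depends only on $\xi_0,\dots,\xi_n$ and has mean zero with respect to $\xi_n$. The $Z_n$ are thus orthogonal, and only $O(1/h)$ of them are nonzero. It follows that
$$
\EE\,|\Delta^h(\psi)|^2\le Ch .
$$
Along $h=2^{-\ell}$, the series $\sum_\ell|\Delta^h(\psi)|^2$ has finite expectation, so that $\Delta^h(\psi)\to0$ almost surely.

Choose a countable family of test functions such that every test function is a $C^1$ limit of members of the family supported in a fixed compact set. Fix an outcome $(\xi_n)$ for which $\Delta^h(\psi)\to0$ for all members of the family, and let $u$ be a limit given by Step~2. By dominated convergence, $u$ satisfies the weak form of \eqref{red} for these test functions, and by density for all of them. In view of Lemma~\ref{lem:red}, the theorem is proved.
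\end{proof}

\section{Remarks on entropy solutions}
\label{sec:5}

Section~\ref{sec:4} used only Proposition~\ref{prop:tri} and the identities \eqref{R1}--\eqref{R2}. We now check that these remain true for the classical Riemann solver, and deduce the entropy inequality. We keep $\eps=1$ and put
$$
\theta:=\frac1{1+k^2}=\frac{1+\kappa}2,\qquad \eta:=e^{\theta s}\cosh(y/2),\qquad q:=e^{\theta s}\sinh(y/2).
$$
The {\bf entropy inequality} $\nabla_\mu(\rho^\theta\mathsf u^\mu)\ge0$ then reads
\begin{equation}\label{entropy}
\del_t\eta+\del_xq\ \ge\ -\frac{2r-3M}{r^2}\,q .
\end{equation}

\begin{proposition}[Entropy solutions]
The solution in Theorem~\ref{theo:main} can be chosen to satisfy \eqref{entropy} in the sense of distributions.
\end{proposition}

\begin{proof}
{\bf Step 1. The solver.} Redefine $\phi(a):=\chi a$ for $a<0$. Then \eqref{phi}, and hence Proposition~\ref{prop:tri}, still hold. Define $\alpha,\beta,u_M$ as before. A wave of nonnegative strength remains the jump of Lemma~\ref{lem:jump}. A wave of negative strength is replaced by the segment joining its two states. On this segment $dy=\tau\,ds$, with $\tau=-\chi$ for the first wave and $\tau=\chi$ for the second. Since $1-\tau^2=\kappa^2$, we have
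\begin{equation}\label{fan}
d(e^{s\pm y})=\kappa\,\omega^{\pm1}d(e^s),\qquad d(\eta+q)=\omega\,d(\eta-q),\qquad\text{where }\ \omega:=\frac{1+\tau}{\kappa}\,e^y .
\end{equation}
In terms of the associated speed $\sigma$, this means that $dF=\sigma\,dU$ and $dq=\sigma\,d\eta$. Along the segment, $y$ and $\omega$ increase strictly from the left-hand state to the right-hand state. As $1-\chi<\kappa<1+\chi$, we have $\omega<e^{y_M}$ in the first wave and $\omega>e^{y_M}$ in the second. The two waves are thus still ordered, and within such a wave we let $R(\xi)$ be the point of the segment with speed $\sigma=\xi$.

Cutting a segment splits its strength into two parts of the same sign, so \eqref{R1} holds. Moreover, $dF(R)=\xi\,dU(R)$ as measures on $(-1,1)$, and an integration by parts gives \eqref{R2}.

\medskip\noindent{\bf Step 2. The jumps.} All remaining jumps satisfy $[y]<0$. We claim that they satisfy $[q]\ge\sigma[\eta]$, that is, $[\eta+q]\ge\omega[\eta-q]$. Adding a constant $y_0$ to $y$ multiplies $\omega$ by $e^{y_0}$, by \eqref{RH}, and multiplies both sides of this inequality by $e^{y_0/2}$. We may therefore assume that $\sigma=0$.

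Then $J$ and $P$ take the same values on both sides, and $J\neq0$ since $[v]\neq 0$. From $(1+k^2)P/J=v+k^2/v$, the two velocities have product $k^2$. Since $[v]<0$, the side with $|v|<k$ is the right one if $J>0$ and the left one if $J<0$. The claim thus says that $|q|$ is larger on that side. Expressing $\rho$ in terms of $J$ and $v$, we find
$$
(1+k^2)\ln|q|=H(|v|)+\text{const},\qquad H(v):=k^2\ln v+\frac{1-k^2}2\ln(1-v^2).
$$
The difference $H(k^2/v)-H(v)$ vanishes at $v=k$, and for $k<v<1$
$$
v\,\frac{d}{dv}\big(H(k^2/v)-H(v)\big)=\frac{(1+k^2)(v^2-k^2)^2}{(1-v^2)(v^2-k^4)}>0 .
$$
This proves the claim.

\medskip\noindent{\bf Step 3. The limit.} By \eqref{fan} and Step~2, $dq(R)\ge\xi\,d\eta(R)$ as measures. An integration by parts shows that \eqref{R2} holds for $(\eta,q)$ with $\ge$ in place of equality. A direct computation gives
$$
D\eta\cdot G=-\tfrac12(b+\gamma)\,q=-\frac{2r-3M}{r^2}\,q .
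$$
Hence \eqref{LF} holds with $\ge$ when $(U,F,S)$ is replaced by $(\eta,q,D\eta\cdot G)$. Step~3 of the proof of Theorem~\ref{theo:main}, applied to $\psi\ge0$, shows that the corresponding residual satisfies $\limsup\Delta^h(\psi)\le0$ almost surely along $h=2^{-\ell}$. We choose the outcome $(\xi_n)$ so that this also holds for a countable dense family of nonnegative test functions. The limit $u$ then satisfies \eqref{entropy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSS} \textsc{A.P. Barnes, P.G. LeFloch, B.G. Schmidt, and J.M. Stewart,} The Glimm scheme for perfect fluids on plane-symmetric Gowdy spacetimes, Class. Quantum Grav. 21 (2004), 5043--5074.

\bibitem{Colella} \textsc{P. Colella,} Glimm's method for gas dynamics, SIAM J. Sci. Statist. Comput. 3 (1982), 76--110.

\bibitem{DH} \textsc{C.M. Dafermos and L. Hsiao,} Hyperbolic systems of balance laws with inhomogeneity and dissipation, Indiana Univ. Math. J. 31 (1982), 471--491.

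\bibitem{Glimm} \textsc{J. Glimm,} Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{GT} \textsc{J. Groah and B. Temple,} Shock-wave solutions of the Einstein equations with perfect fluid sources: existence and consistency by a locally inertial Glimm scheme, Mem. Amer. Math. Soc. 172 (2004), no.~813.

\bibitem{GL} \textsc{N. Grubic and P.G. LeFloch,} Weakly regular Einstein--Euler spacetimes with Gowdy symmetry. The global areal foliation, Arch. Ration. Mech. Anal. 208 (2013), 391--428.

\bibitem{HL} \textsc{A. Harten and P.D. Lax,} A random choice finite difference scheme for hyperbolic conservation laws, SIAM J. Numer. Anal. 18 (1981), 289--315.

\bibitem{LX} \textsc{P.G. LeFloch and S. Xiang,} Weakly regular fluid flows with bounded variation on a Schwarzschild background, arXiv:1512.08253.

\bibitem{Nishida} \textsc{T. Nishida,} Global solution for an initial boundary value problem of a quasilinear hyperbolic system, Proc. Japan Acad. 44 (1968), 642--646.

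\bibitem{PRV} \textsc{F. Poupaud, M. Rascle, and J.-P. Vila,} Global solutions to the isothermal Euler--Poisson system with arbitrarily large data, J. Differential Equations 123 (1995), 93--121.

\bibitem{ST} \textsc{J. Smoller and B. Temple,} Global solutions of the relativistic Euler equations, Comm. Math. Phys. 156 (1993), 67--99.

\end{thebibliography}

\end{document}
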